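\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[square,numbers,sort]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{\upshape\bfseries Remark}

\newcommand{\EFkX}{\textnormal{EF}\ensuremath{k}\textnormal{X}}
\newcommand{\RR}{\mathbb{R}}

\title{When Two Goods Go Further:\\ Common Envelopes Break the $3/4$ Barrier for EF2X}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
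\maketitle

\begin{abstract}
Envy-freeness up to any $k$ goods (\EFkX) asks that envy toward a bundle disappear whichever $k$ of its goods are removed. For additive valuations and arbitrarily many agents, exact existence is open for every fixed $k$. The best known approximation for $k\ge2$ is $\frac{k+1}{k+2}$, due to \citet{FKW26}, who asked whether the resulting factor $3/4$ for EF2X can be beaten.

We show that it can. For every $k$ and any number of additive agents, we compute in polynomial time a complete $\alpha_k$-\EFkX{} allocation, where
\[
  \alpha_k=\frac{\sqrt{4k^2+1}-1}{2k}>1-\frac1{2k}.
\]
This gives $0.780$ for EF2X and $0.847$ for EF3X. It improves the previous bound for every $k\ge2$ and asymptotically halves the distance to exact \EFkX.

The proof resembles the common-envelope method of \citet{MS26}, which assumes that agents measure value on a shared scale. We show that a suitable shared scale can be constructed for arbitrary additive valuations. The guarantee extends to budget-additive valuations and to all monotone subadditive valuations that are additive on bundles of at most $2k$ goods.

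Finally, we show that $\alpha_k$ is the exact limit of a natural class of algorithms. These give agents only goods they value until every remaining good is small enough for envy-cycle elimination.
\end{abstract}

\section{Introduction}

Indivisible goods cannot always be divided without envy, so a fairness guarantee has to say how much envy is excusable. One answer is to count goods: envy is excusable if it vanishes once a few goods are taken out of the envied bundle. The strength of such a guarantee depends on which goods are taken out. If it suffices to remove the most valuable good, we obtain envy-freeness up to one good (EF1), which can always be satisfied \citep{LMMS04,Bud11}. If removing an arbitrary good must suffice, we obtain envy-freeness up to any good (EFX) \citep{CKM19}. EFX can fail for submodular valuations \citep{AMM26}, and its existence for additive valuations is a central open problem.

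A natural way to approach EFX is to keep the removal arbitrary but to remove more goods. An allocation is \emph{envy-free up to any $k$ goods} (\EFkX) if no agent envies another after any $k$ goods are deleted from the latter's bundle \citep{ARS22}. This remains a demanding condition, since all the deleted goods may be worthless to the envious agent. Exact EF2X allocations are known to exist for four additive agents \citep{AGS25}, but not for arbitrarily many.

For arbitrarily many agents one therefore turns to approximation. An allocation is $\alpha$-\EFkX{} if every agent values her bundle at least $\alpha$ times as much as what remains of any other bundle after such a deletion. \citet{FKW26} obtained $\alpha=\frac{k+1}{k+2}$ for every $k\ge2$. They closed by asking whether the factor can be improved, and specifically whether the $3/4$ barrier for EF2X can be broken. The recent $1/\sqrt2$ guarantee for EFX \citep{Pra26} does not do so, as $1/\sqrt2<3/4$.

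\medskip

We show that the barrier can be broken.

\begin{theorem}\label{thm:intro-two}
Every instance with additive valuations admits a complete $\frac{\sqrt{17}-1}{4}$-EF2X allocation, where $\frac{\sqrt{17}-1}{4}>0.78$. Such an allocation can be computed in polynomial time.
\end{theorem}

The improvement holds for every $k\ge2$ and does not need full additivity.

\begin{theorem}\label{thm:intro-general}
Let $k\ge1$ and $\alpha_k=\bigl(\sqrt{4k^2+1}-1\bigr)/(2k)$. Suppose that every valuation is monotone, subadditive, and additive on bundles of at most $2k$ goods. Then a complete $\alpha_k$-\EFkX{} allocation exists and can be computed in polynomial time.
\end{theorem}

The following table compares the guarantees for additive valuations, rounded down.
\[
\begin{array}{c|ccccc}
k & 2 & 3 & 4 & 5 & 10\\
\hline
\text{previous bound } \frac{k+1}{k+2} & 0.750 & 0.800 & 0.833 & 0.857 & 0.916\\[1mm]
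\alpha_k & 0.780 & 0.847 & 0.882 & 0.904 & 0.951
\end{array}
\]
Since $\alpha_k>\frac{2k-1}{2k}$, deleting $k$ goods now yields a better factor than was previously known for deleting $2k-2$.

Our approach resembles, and takes its terminology from, the common-envelope theorem of \citet{MS26}, which concerns EF1 and Pareto optimality. In their setting a single set function, the \emph{envelope}, bounds all valuations from above, and each agent attains it on certain bundles, her \emph{certificates}. They choose an extremal allocation of certificates, compare agents through the envelope, and hand the residual goods to unenvied agents. The shared scale is a hypothesis of their theorem, and general additive valuations do not come with one.

We observe that the scale can be constructed. Give each agent a certificate of $k$ goods so as to maximize the product of the values of the \emph{individual goods}. After each valuation is rescaled, the dual of this matching problem is an additive envelope that every agent attains on her certificate. On this scale every good weighs at least $1$, and every residual good weighs exactly $1$. Hence every agent has value at least $k$, and deleting any $k$ goods lowers the envelope of a bundle by at least $k$, even if the envious agent values none of them. A bundle can therefore grow to weight about $2k$ before anyone objects. This leaves enough room to absorb all residual goods that would obstruct the final step.

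The algorithm first builds a partial allocation whose unallocated goods are small for everyone, and then completes it. We show that our constant is optimal for this plan unless the partial allocation deliberately wastes goods.

\begin{theorem}\label{thm:intro-barrier}
For every $k\ge1$ and $\alpha\in(\alpha_k,1]$, there is a two-agent additive instance in which no partial allocation has all of the following properties: it is $\alpha$-\EFkX; each agent values every good she holds positively; and each agent values every unallocated good at most $\frac1\alpha-1$ times her own bundle.
\end{theorem}

Theorem~\ref{thm:intro-barrier} limits a method, not existence. We do not decide whether exact EF2X allocations always exist.

\medskip

\noindent\textbf{Organization.} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:core} describes the algorithm and proves Theorem~\ref{thm:intro-general}, restated as Theorem~\ref{thm:main}; Theorem~\ref{thm:intro-two} is its case $k=2$. Section~\ref{sec:classes} gives consequences for non-additive classes and proves Theorem~\ref{thm:intro-barrier}, restated as Theorem~\ref{thm:barrier}. The appendices treat zero values, running time, and the tightness of the analysis.

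\medskip

\noindent\textbf{Related Work.}
Exact EFX allocations exist for two agents and for identical valuations \citep{PR20}, and for three additive agents \citep{CGM24}. They exist for any number of agents if fewer than $n$ goods may remain unallocated \citep{CKMS21}. \citet{ARS22} proved that EF2X allocations exist for restricted additive valuations, and \citet{AGS25} proved this for four agents with cancelable valuations.

Approximate EFX was introduced by \citet{PR20}, who obtained the factor $1/2$ for subadditive valuations. For additive valuations, \citet{AMN20} obtained $(\sqrt5-1)/2$, and \citet{AFS24} obtained $2/3$ in several special cases. \citet{Pra26} recently obtained $1/\sqrt2$ in general. The closest work to ours is that of \citet{FKW26}, who generalize the algorithm of \citet{AFS24} to \EFkX.

Several of our ingredients are known. \citet{FHL21} start from a Nash-welfare-maximizing matching with one good per agent and analyze it through envy ranks, which play the role of our weights. For $k=1$ our algorithm is essentially theirs, and it recovers the known factor $\alpha_1=(\sqrt5-1)/2$. \citet{Pra26} also starts from a matching and an associated rescaling of the valuations. The dual variables we use are the prices of the assignment game \citep{SS71}. Completing a partial allocation by envy-cycle elimination \citep{LMMS04} once all remaining goods are small is standard \citep{AMN20,MS23,AFS24}. What is new here is the $k$-good envelope and its use to account for the deleted goods.

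\section{Preliminaries}\label{sec:prelim}

There is a set $N=\{1,\ldots,n\}$ of agents and a set $M$ of $m$ indivisible goods. Agent $i$ has a valuation $v_i:2^M\to\RR_{\ge0}$ that is monotone and satisfies $v_i(\emptyset)=0$. We abbreviate $v_i(\{g\})$ to $v_i(g)$. A \emph{partial allocation} $X=(X_i)_{i\in N}$ consists of pairwise disjoint bundles. The goods outside these bundles are \emph{unallocated}, and $X$ is \emph{complete} if there are none. The \emph{envy graph} of $X$ has an edge $i\to j$ whenever $v_i(X_j)>v_i(X_i)$.

\begin{definition}[$\alpha$-\EFkX]
For $0<\alpha\le1$, a partial allocation $X$ is $\alpha$-\EFkX{} if
\[
  v_i(X_i)\ge\alpha\,v_i(X_j\setminus Y)
  \qquad\text{for all } i,j\in N \text{ and all } Y\subseteq X_j \text{ with } |Y|=k.
\]
\end{definition}

The set $Y$ may contain goods of value zero. The condition holds automatically when $i=j$ or $|X_j|\le k$.

\begin{definition}[Critical goods]
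For $\lambda\ge0$, an unallocated good $g$ is \emph{$\lambda$-critical} for agent $i$ if $v_i(g)>\lambda\,v_i(X_i)$.
\end{definition}

\paragraph{Constants.}
Let $\lambda_k$ be the positive root of
\begin{equation}\label{eq:lambda}
  k\lambda^2+(2k-1)\lambda=1.
\end{equation}
Solving gives $1+\lambda_k=\bigl(1+\sqrt{4k^2+1}\bigr)/(2k)=1/\alpha_k$. Dividing \eqref{eq:lambda} by $\lambda_k$ gives
\begin{equation}\label{eq:identity}
  1+\frac1{\lambda_k}=k+k(1+\lambda_k).
\end{equation}
Equation~\eqref{eq:lambda} also shows that $\lambda_k<\frac1{2k-1}$. Consequently $k\lambda_k<1$ and $\alpha_k>\frac{2k-1}{2k}$. The last fraction is at least $\frac{k+1}{k+2}$ when $k\ge2$.

\paragraph{Valuation classes.}
A valuation $v$ is \emph{additive} if $v(S)=\sum_{g\in S}v(g)$ for every bundle $S$, and \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$. We call $v$ \emph{$t$-locally additive} if it is monotone and subadditive, and $v(S)=\sum_{g\in S}v(g)$ whenever $|S|\le t$. Additive valuations are $t$-locally additive for every $t$.

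For statements about running time, values are nonnegative integers accessed by value queries. Polynomial time means polynomial in $n$, $m$, and the number of bits in a value, uniformly in $k$.

\section{The Core Envelope Construction}\label{sec:core}

If $m<nk$, any complete allocation that gives each agent at most $k$ goods is \EFkX. We therefore assume $m\ge nk$. We also assume in this section that $v_i(g)>0$ for all $i$ and $g$; Appendix~\ref{app:zeros} removes this assumption with no loss in the factor. Write $\lambda=\lambda_k$.

\medskip

\noindent\textbf{Algorithm Description.} The algorithm has three phases.
\begin{enumerate}[label=\textit{Phase \arabic*.},leftmargin=*,align=left]
\item Choose disjoint \emph{certificates} $C_1,\ldots,C_n\subseteq M$, each of size exactly $k$, that maximize
\[
  \prod_{i\in N}\ \prod_{g\in C_i}v_i(g).
\]
Set $X_i=C_i$ for every $i$.
\item While some agent $i$ has a $\lambda$-critical good, add to $X_i$ an unallocated good $g$ that maximizes $v_i(g)$.
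\item While some good is unallocated, do the following. As long as the envy graph has a directed cycle, give each agent on that cycle the bundle of her successor. Then give one unallocated good to an agent whom nobody envies.
\end{enumerate}

The objective in Phase~1 is not Nash welfare, because it multiplies the values of goods rather than the values of bundles. This makes Phase~1 a matching problem, and its dual supplies the common scale.

\begin{lemma}[Common envelope]\label{lem:envelope}
There are scales $u_1,\ldots,u_n>0$ and weights $p:M\to[1,\infty)$ such that
\begin{enumerate}[label=\textnormal{(E\arabic*)}]
\item $v_i(g)\le u_i\,p(g)$ for every agent $i$ and good $g$;
\item $v_i(g)=u_i\,p(g)$ for every agent $i$ and every $g\in C_i$;
\item $p(g)=1$ for every good $g\notin\bigcup_i C_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each agent $k$ slots, and let $i(s)$ be the owner of slot $s$. Consider the linear program
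\[
  \max\ \sum_{s,g}x_{sg}\log v_{i(s)}(g)
  \quad\text{subject to}\quad
  \sum_g x_{sg}=1\ \ \forall s,\qquad
  \sum_s x_{sg}\le1\ \ \forall g,\qquad x\ge0.
\]
Its feasible region is a face of a bipartite matching polytope, so its vertices are integral. Hence placing the goods of each $C_i$ in the slots of agent $i$ is an optimal solution. Let $g_s$ be the good placed in slot $s$.

An optimal dual solution consists of numbers $y_s\in\RR$ and $z_g\ge0$ with
\[
  y_s+z_g\ge\log v_{i(s)}(g)\qquad\text{for all } s,g.
\]
By complementary slackness, equality holds when $g=g_s$, and $z_g=0$ when $g$ lies in no certificate. If slots $s$ and $s'$ belong to the same agent $i$, then
\[
  y_s=\log v_i(g_s)-z_{g_s}\le y_{s'},
\]
and by symmetry $y_s=y_{s'}$. Set $u_i=e^{y_s}$ for any slot $s$ of agent $i$, and set $p(g)=e^{z_g}$.
\end{proof}

We now restate and prove the main result.

\begin{theorem}\label{thm:main}
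Every instance with $2k$-locally additive valuations admits a complete $\alpha_k$-\EFkX{} allocation, and one can be computed in polynomial time.
\end{theorem}

\begin{proof}
We show here that the algorithm is correct when all singleton values are positive. Zero values and running time are handled in Appendix~\ref{app:core}.

Multiplying a valuation by a positive constant affects neither the choices available to the algorithm nor the $\alpha$-\EFkX{} condition. We may therefore assume that $u_i=1$ for all $i$ in Lemma~\ref{lem:envelope}. Write $p(S)=\sum_{g\in S}p(g)$. Subadditivity and (E1) give
\begin{equation}\label{eq:upper}
  v_i(S)\le p(S)\qquad\text{for all } i\in N,\ S\subseteq M.
\end{equation}
During Phase~2 we have $C_i\subseteq X_i$. Monotonicity, local additivity and (E2) then give
\begin{equation}\label{eq:lower}
  v_i(X_i)\ge v_i(C_i)=p(C_i)\ge k .
\end{equation}

\bigskip

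\noindent\textit{Bundles that grow stay light.}
We claim that throughout Phase~2,
\begin{equation}\label{eq:light}
  X_i\ne C_i\quad\Longrightarrow\quad p(X_i)<1+\frac1\lambda .
\end{equation}
We argue by induction on the steps. Suppose that agent $i$ holds $B$ and now receives $g$, and put $\gamma=v_i(g)$. By (E3) we have $p(g)=1$, so (E1) gives $0<\gamma\le1$.

First, $|B|\le2k$. This is clear if $B=C_i$. Otherwise, the induction hypothesis, \eqref{eq:identity} and $k\lambda<1$ give
\[
  |B|\le p(B)<1+\frac1\lambda=2k+k\lambda<2k+1 .
\]

Next, every $h\in B$ satisfies $v_i(h)\ge\gamma\,p(h)$. If $h\in C_i$, then $v_i(h)=p(h)$ and $\gamma\le1$. If $h$ was received earlier in Phase~2, then $p(h)=1$, and $v_i(h)\ge\gamma$ because agent $i$ chose $h$ while $g$ was unallocated. Since $v_i$ is additive on $B$, summing yields $v_i(B)\ge\gamma\,p(B)$.

Agent $i$ has a $\lambda$-critical good at this step, and $g$ is her best unallocated good. Hence
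\[
  \gamma>\lambda\,v_i(B)\ge\lambda\gamma\,p(B).
\]
Thus $p(B)<1/\lambda$ and $p(B\cup\{g\})<1+1/\lambda$, which proves \eqref{eq:light}.

\bigskip

\noindent\textit{The partial allocation is fair.}
At the end of Phase~2, the following two properties hold.
\begin{enumerate}[label=\textnormal{(I\arabic*)}]
\item $v_i(X_j\setminus Y)\le(1+\lambda)\,v_i(X_i)$ for all $i,j\in N$, including $i=j$, and all $Y\subseteq X_j$ with $|Y|=k$.
\item $v_i(g)\le\lambda\,v_i(X_i)$ for every agent $i$ and every unallocated good $g$.
\end{enumerate}
Property (I2) is the stopping condition of Phase~2. For (I1), if $X_j=C_j$ then $X_j\setminus Y$ is empty. Otherwise, since every good has weight at least $1$,
\[
  v_i(X_j\setminus Y)
  \ \le\ p(X_j)-k
  \ <\ 1+\frac1\lambda-k
  \ =\ (1+\lambda)k
  \ \le\ (1+\lambda)\,v_i(X_i).
\]
The four steps use \eqref{eq:upper}, \eqref{eq:light}, \eqref{eq:identity} and \eqref{eq:lower}, in that order.

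\bigskip

\noindent\textit{Placing the residual goods.}
We show that Phase~3 preserves (I1) and (I2). Resolving an envy cycle leaves the collection of bundles unchanged and lowers no agent's value, so it preserves both properties. It also reduces the number of envy edges: each agent on the cycle envies strictly fewer bundles than before, and each other agent envies the same bundles. After at most $n^2$ resolutions the envy graph is therefore acyclic, and some agent $s$ is envied by nobody.

Suppose that $s$ receives the unallocated good $g$. For every agent $i\ne s$, subadditivity and (I2) give
\[
  v_i(X_s\cup\{g\})\le v_i(X_s)+v_i(g)\le(1+\lambda)\,v_i(X_i).
\]
By monotonicity, the same bound holds for every subset of the new bundle. Agent $s$ values each such subset at most as much as her new bundle. All other bundles are unchanged and no agent's value decreases, so (I1) and (I2) continue to hold.

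Phase~3 thus ends with a complete allocation satisfying (I1). Since $\alpha_k=1/(1+\lambda)$, this allocation is $\alpha_k$-\EFkX.
\end{proof}

\begin{remark}
The certificate size $k$ is used in two ways. A certificate may contain arbitrarily heavy goods, so it must have at most $k$ goods to be fair as it stands. On the other hand, the lower bound \eqref{eq:lower} equals the certificate size, so larger certificates leave more room for growth. Size $k$ is the largest that meets the first requirement.
\end{remark}

\section{Structured Classes: Positive Results and Barriers}\label{sec:classes}

We first record two consequences of Theorem~\ref{thm:main} for submodular classes. We then identify what an algorithm must do differently to improve the constant.

\subsection{Beyond Additive Valuations}

The weighted matroid-rank valuation of a matroid $(M,\mathcal I)$ with nonnegative weights $w$ is $v(S)=\max\{w(I):I\subseteq S,\ I\in\mathcal I\}$. Because our envelope is constructed, the agents need not share their weights.

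\begin{corollary}[Matroids without short circuits]\label{cor:matroid}
Suppose that each agent has a weighted matroid-rank valuation, with her own weights and her own matroid, and that no matroid has a circuit of size at most $2k$. Then a complete $\alpha_k$-\EFkX{} allocation exists.
\end{corollary}

\begin{proof}
Weighted matroid-rank functions are monotone and submodular \citep{Sch03}, hence subadditive. Every set of at most $2k$ goods is independent, so the valuations are $2k$-locally additive. Apply Theorem~\ref{thm:main}.
\end{proof}

For example, this covers additive agents who can each use only their best $c_i$ goods, where $c_i\ge2k$.

\begin{corollary}[Concave functions of additive valuations]\label{cor:concave}
Let $v_i(S)=f_i(a_i(S))$, where $a_i$ is additive and $f_i:\RR_{\ge0}\to\RR_{\ge0}$ is concave and nondecreasing with $f_i(0)=0$. Then a complete $\alpha_k$-\EFkX{} allocation exists. In particular, one exists for budget-additive valuations, where $f_i(x)=\min\{x,B_i\}$.
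\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $a_1,\ldots,a_n$. If $a_i(X_i)\ge\alpha_k a_i(S)$, then
\[
  v_i(X_i)\ge f_i\bigl(\alpha_k a_i(S)\bigr)\ge\alpha_k f_i\bigl(a_i(S)\bigr)=\alpha_k v_i(S).\qedhere
\]
\end{proof}

\subsection{Why Non-Wasteful Partial Allocations Are Insufficient}

The analysis of Phase~3 turns any $\alpha$-\EFkX{} partial allocation without $(\frac1\alpha-1)$-critical goods into a complete $\alpha$-\EFkX{} allocation. One might hope to raise $\alpha$ by choosing the partial allocation more carefully. Call a partial allocation \emph{non-wasteful} if $v_i(g)>0$ for all $i$ and all $g\in X_i$. We show that no non-wasteful choice suffices.

\medskip

\noindent\textbf{Instance Description.} For a parameter $q>k$, the instance $I_q$ has two additive agents and $2k+1$ goods. There is one shared good $h$ and two sets $A$ and $B$ of $k$ goods each, with the following values.
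\[
\begin{array}{c|ccc}
 & h & \text{each good in }A & \text{each good in }B\\
\hline
v_1 & q & 1 & 0\\
v_2 & q & 0 & 1
\end{array}
\]
Fairness limits the holder of $h$ to $k$ goods. This leaves out one of her private goods, which turns out to be critical.

\begin{theorem}\label{thm:barrier}
For every $k\ge1$ and $\alpha\in(\alpha_k,1]$, there is $q>k$ such that $I_q$ has no non-wasteful $\alpha$-\EFkX{} partial allocation without $(\frac1\alpha-1)$-critical goods.
\end{theorem}

\begin{proof}
Put $\mu=\frac1\alpha-1$, so that $0\le\mu<\lambda_k$. By \eqref{eq:lambda},
\[
  \mu\bigl((1+\mu)k+k-1\bigr)=k\mu^2+(2k-1)\mu<1 .
\]
We can therefore choose $q$ with
\[
  q>(1+\mu)k\qquad\text{and}\qquad\mu(q+k-1)<1 .
\]
Let $X$ be a non-wasteful $\alpha$-\EFkX{} partial allocation of $I_q$. If $h$ is unallocated, then $v_1(X_1)\le k$ and $q>\mu k$, so $h$ is $\mu$-critical.

Otherwise, assume by symmetry that $h\in X_1$. Then $v_2(X_2)\le k$. If $|X_1|\ge k+1$, we can delete $k$ goods other than $h$ from $X_1$. Agent~2 values the remainder at least $q>k/\alpha$, which violates $\alpha$-\EFkX. Hence $|X_1|\le k$.

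It follows that $v_1(X_1)\le q+k-1$ and that some good $a\in A$ lies outside $X_1$. Agent~2 values $a$ at zero, so $a$ is unallocated. Finally,
\[
  v_1(a)=1>\mu(q+k-1)\ge\mu\,v_1(X_1),
\]
so $a$ is $\mu$-critical.
\end{proof}

The same instances show that the analysis in Section~\ref{sec:core} is exact. The proof is in Appendix~\ref{app:tight}.

\begin{proposition}\label{prop:tight}
For every $k\ge1$ and $\alpha\in(\alpha_k,1]$, there is a two-agent instance with strictly positive additive values on which the output of the algorithm is not $\alpha$-\EFkX.
\end{proposition}

The instance $I_q$ does have an EFX allocation: give $h$ to agent~1 and every other good to agent~2. That allocation gives critical goods to an agent who has no use for them. By Theorem~\ref{thm:barrier}, any improvement through critical-good elimination must do the same. For $k=1$ the value $\alpha_1$ has already been surpassed by the factor $1/\sqrt2$ of \citet{Pra26}. We conjecture the following analogue for larger $k$.

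\begin{conjecture}
For every $k\ge2$, every additive instance admits a complete $\sqrt{k/(k+1)}$-\EFkX{} allocation.
\end{conjecture}

\appendix

\section{Deferred Proofs from Section~\ref{sec:core}}\label{app:core}

\subsection{Zero Values in Theorem~\ref{thm:main}}\label{app:zeros}

Let $\Delta$ be the smallest positive number of the form $\alpha_k v_i(S)-v_i(T)$, over all agents $i$ and bundles $S,T$. If there is no such number, put $\Delta=1$. Choose $0<\delta<\Delta/m$ and define
\[
  \tilde v_i(S)=v_i(S)+\delta|S| .
\]
These valuations are $2k$-locally additive and have positive singleton values. The algorithm therefore returns a complete allocation $X$ that is $\alpha_k$-\EFkX{} for $\tilde v$.

Let $i,j\in N$ and $S=X_j\setminus Y$, where $Y\subseteq X_j$ and $|Y|=k$. Then
\[
  v_i(X_i)+m\delta\ \ge\ \tilde v_i(X_i)\ \ge\ \alpha_k\tilde v_i(S)\ \ge\ \alpha_k v_i(S).
\]
Thus $\alpha_k v_i(S)-v_i(X_i)\le m\delta<\Delta$. By the definition of $\Delta$, this difference is not positive. Hence $X$ is $\alpha_k$-\EFkX{} for $v$.

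\subsection{Running Time in Theorem~\ref{thm:main}}

Recall that $nk\le m$. Suppose that all values are integers, and let $V=\max\{1,\max_i v_i(M)\}$.

We first give an explicit choice of $\delta$. The number $\alpha_k$ is the positive root of $Q(x)=kx^2+x-k$. Let $a,b\in\{0,\ldots,V\}$ satisfy $\alpha_k b-a>0$. Then $b\ge1$, and $x=a/b$ lies in $[0,\alpha_k)$. So $b^2Q(x)$ is a negative integer, and
\[
  \frac1{b^2}\ \le\ Q(\alpha_k)-Q(x)
  \ =\ (\alpha_k-x)\bigl(k(\alpha_k+x)+1\bigr)
  \ \le\ (2k+1)(\alpha_k-x).
\]
Multiplying by $b$ shows that $\alpha_k b-a\ge\frac1{(2k+1)V}$. Hence $\Delta\ge\frac1{(2k+1)V}$, and we may take $\delta=\frac1{(2k+2)mV}$.

Phase~1 is a maximum-weight bipartite matching problem with $nk$ slots and weights $\log\tilde v_i(g)$. It can be solved by $nk$ shortest augmenting paths, each found by the Bellman--Ford algorithm \citep{Sch03}. Logarithms need not be evaluated. Each path length is represented exactly as a product of $O(m)$ singleton values and their inverses, which is a rational number with polynomially many bits.

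Phase~2 has at most $m$ steps. By \eqref{eq:lambda}, a positive rational $r$ satisfies $r>\lambda_k$ exactly when $kr^2+(2k-1)r>1$, so criticality can be tested exactly. Phase~3 places at most $m$ goods and resolves at most $n^2$ cycles before each one. The scales and weights of Lemma~\ref{lem:envelope} appear only in the analysis and are never computed.

\section{Deferred Proofs from Section~\ref{sec:classes}}\label{app:tight}

\subsection{Proof of Proposition~\ref{prop:tight}}

Since $\alpha>\alpha_k$, we can choose $q$ with $k/\alpha<q<(1+\lambda_k)k$. Take $I_q$ and replace each zero by a number $\eta$ with $0<\eta<\min\{1,\lambda_k k\}$.

In Phase~1, the product of the $2k$ chosen values is at most $q$. It equals $q$ only if $h$ is used and every other chosen good is worth $1$ to its holder. By symmetry, we may assume that $C_2=B$ and $C_1=\{h\}\cup(A\setminus\{a\})$ for some $a\in A$.

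The only unallocated good is $a$. It is not $\lambda_k$-critical for agent~2, since $\eta<\lambda_k k$. It is $\lambda_k$-critical for agent~1, since \eqref{eq:lambda} gives
\[
  \lambda_k(q+k-1)<\lambda_k\bigl((1+\lambda_k)k+k-1\bigr)=1 .
\]
Phase~2 therefore gives $a$ to agent~1, and the algorithm returns $X_1=\{h\}\cup A$ and $X_2=B$. Deleting the $k$ goods of $A$ from $X_1$ leaves $h$, and $v_2(X_2)=k<\alpha q=\alpha\,v_2(h)$. So the output is not $\alpha$-\EFkX. \qed

\end{document}
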